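# Joint-measurability beyond channel extendibility in noisy optical links

Claude

*Autonomous unpublished manuscript*

## Abstract

Behind a thermal-noise channel of transmittance $\eta$, any $N$ measurements are known to be jointly measurable when $N$ is at most of order $1/\eta$. We show that this is not the true limit once the excess noise $\epsilon$ is positive. For one optical mode, any $N$ measurements are jointly measurable as long as $\ln N\le c\,\ell^3/\lambda^2$, where $\ell=\ln(1/\eta)$ and $\lambda=\ln(\ell/\epsilon)$. At fixed noise, the critical transmittance therefore decreases more slowly than every power of $1/N$. We extend the bound to any fixed number of modes and prove that, for weak noise, it is optimal up to the constant in the exponent. The proof gives one parent measurement that simulates all measurements except with very small probability. As a consequence, key rates with an untrusted receiver decay faster than every power of $\eta$.

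## 1 Introduction

An untrusted receiver at the end of an optical link can certify quantum behaviour only if its measurements stay incompatible after loss and noise. Masini, Ioannou, Brunner, Pironio and Sekatski [1] built a general framework on this fact. They treat the channel and the receiver as one channel-measurement unit (CMU) and ask when the CMU is jointly measurable (JM). For a thermal-noise channel followed by $N$ arbitrary measurements, they show that it is JM if
$$\eta\le \frac{1}{N(1-\epsilon/2)}.\tag{1}$$

To our knowledge, (1) is still the best bound valid for all measurements. It is the exact threshold for $N$-extendibility of the channel [2], so extendibility cannot improve it. For pure loss, the numerical results of Mehboudi, Rezaeinia and Rahimi-Keshari [3] indicate that it is tight. Stronger bounds are known for Gaussian measurements and for measurements with a positive quasiprobability representation [4,5]. Thresholds independent of $N$ exist under white noise, but they vanish exponentially with the dimension [6]. The recent extension of the framework in [7] derives its thresholds for no-click losses.

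Here we show that excess noise changes the scaling of (1). Let each measurement act on $n$ modes, and let $N_*(\eta,\epsilon)$ be the least $N$ for which some CMU with $N$ measurements is not JM. Put
$$\ell=\ln\frac1\eta,\qquad \lambda=\ln\frac{\ell}{\epsilon},\qquad \beta=\frac{2}{2n-1}.$$
For all $\eta\le e^{-3}$ and $0<\epsilon\le 1$ we prove
$$\ln N_*\ \ge\ c\,\ell\,(1+\ell/\lambda)^{\beta},\tag{2}$$
where $c>0$ depends only on $n$. In this range (1) covers at most $2/\eta$ settings, whereas at fixed $\epsilon$ the bound (2) eventually covers more than any power of $1/\eta$.

We also prove the reverse of (2), with another constant, when $\epsilon$ is below a fixed power of $1/\ell$. For example, take one mode and $\eta=\epsilon^x$ with $x\ge1$. As $\epsilon\to0$, the required number of settings is $\epsilon^{-\Theta(x^3)}$, while (1) gives only about $\epsilon^{-x}$.

The mechanism is simplest for one mode. Outcomes that involve $k$ detected photons have total weight about $\eta^k$. After the noise, their effects fall into only $\exp(O(\lambda k^{3/2}))$ groups of nearly proportional operators. A parent measurement can reserve one branch for every group until $k$ reaches order $(\ell/\lambda)^2$. The remaining outcomes are rare enough to be handled by guessing the setting.

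Section 2 describes the effective measurements, and Section 3 counts the groups. The bound (2) is proved in Section 4 and its converse in Section 5. Section 6 treats quantum key distribution (QKD), and Section 7 discusses limitations.

## 2 Thermal-noise CMUs

Throughout, $n$ is fixed, $\eta\le e^{-3}$ and $0<\epsilon\le1$. The letters $C$ and $c$ denote positive constants that depend only on $n$ and may change between occurrences.

The channel $\Phi=\Phi_{\eta,\epsilon}$ multiplies coherent amplitudes by $\sqrt\eta$ and adds $\eta\epsilon/2$ thermal photons to each mode. A CMU with POVMs $\{M_{b|y}\}_b$ is JM if there are a parent POVM $E$ and response probabilities such that
$$\Phi^*(M_{b|y})=\int p(b|y,\omega)\,E(d\omega).$$
Increasing $\epsilon$ adds random displacements at the output, which can be absorbed into the POVMs. Hence $N_*$ is nondecreasing in $\epsilon$. We will also use
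$$\Phi_{\eta,\epsilon}=\Phi_{v\eta,\,\epsilon/v}\circ\Phi_{1/v,\,0},\qquad 1\le v\le 1/\eta.\tag{3}$$

We identify a vector $\sum_x f_x|x\rangle$, $x\in\mathbb N^n$, with the power series $\sum_x f_xz^x/\sqrt{x!}$. Creation and annihilation operators become $z_a$ and $\partial_a$. The Hilbert norm is $\|f\|$ and the total photon number is $\hat n$.

Let $P_k$ be the polynomials of degree at most $k$, with projector $\Pi_k$ and dimension $d_k=\binom{k+n}{n}$. There are at most $n^v$ multi-indices with $|x|=v$. Acting on Fock states gives
$$\|z^l\partial^ip\|^2\le i!\,l!\,(k+1)^{|i|+|l|}\|p\|^2,\qquad p\in P_k.\tag{4}$$

The channel is a pure loss $\eta/G$ followed by an amplifier of gain $G=1+\eta\epsilon/2$. Put
$$\gamma=\eta/G^2\in[\eta/2,\eta],\qquad s=G\epsilon/2\in[\epsilon/2,\epsilon],\qquad \mu=1-\eta/G\in[1/2,1].$$
The standard Kraus operators [8] are $G^{-n/2}\big[(s\gamma)^{|i|}\mu^{|l|}/(i!\,l!)\big]^{1/2}z^i\gamma^{\hat n/2}\partial^l$. Therefore
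$$\Phi^*(|\phi\rangle\langle\phi|)=A_m:=\sum_{i,l}\frac{s^{|i|}\mu^{|l|}}{i!\,l!}\,|z^l\partial^im\rangle\langle z^l\partial^im|,\qquad m=G^{-n/2}\gamma^{\hat n/2}\phi.\tag{5}$$

Every discrete POVM is a coarse-graining of one with countably many rank-one effects $|\phi_b\rangle\langle\phi_b|$. We work with these, and treat continuous outcomes in Appendix C. Completeness reads
$$\sum_b m_{b,x}\overline{m_{b,x'}}=G^{-n}\gamma^{|x|}\delta_{xx'}.\tag{6}$$

## 3 Counting noisy effects

Let $\mathcal L_r$ be the space of operators $L=\sum_{|l|,|i|\le r}L_{li}z^l\partial^i$, and let $\|L\|$ be the Euclidean norm of the coefficients. The following estimate is used both for (2) and for its converse. It is proved in Appendix A.

**Lemma 1.** *Let $k\ge2$, $1\le r\le k$ and $0\ne L\in\mathcal L_r$. If $p$ is uniformly distributed in the unit ball of $P_k$, then for every vector $f$ and every $\theta>0$,*
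$$\Pr\big[\|Lp-f\|\le\theta\big]\le k^{Crd_k}\,(\theta/\|L\|)^{2d_{k-r}}.$$

Given $T\ge k$, call a seminorm $[\,\cdot\,]$ on $P_k$ *regular* if, for each mode $a$,
$$[\partial_ap]\le T[p]\quad(p\in P_k),\qquad [z_ap]\le T[p]\quad(p\in P_{k-1}).$$
The Hilbert norm is regular. In Section 4 the noisy effects will supply further examples.

**Lemma 2.** *There is an integer $k_0\geq 2$, depending only on $n$, such that the following holds for $T\ge k\ge k_0$.*

*(i) For all unit vectors $f,p\in P_k$ and all regular seminorms, $[f]\le T^{Ck}[p]$.*

*(ii) There is a set $\mathcal N_k$ of at most $T^{Ck^{n+1/2}}$ unit vectors with this property: for each unit vector $p\in P_k$, some $q\in\mathcal N_k$ satisfies $[p-q]\le[q]/T$ for all regular seminorms simultaneously.*

*Proof.* Write $d=d_k$.

(i) Taylor's formula gives $\sqrt{x!}\,p_x=\sum_{i}(-z)^i\partial^{x+i}p/i!$. Choosing $x$ with $|p_x|\ge d^{-1/2}$, we get $[1]\le \sqrt d\,e^nT^{2k}[p]$. Expanding $f$ in monomials gives $[f]\le\sqrt d\,T^k[1]$.

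(ii) For a unit vector $q$, define the symmetric convex body
$$\mathcal C_q=\{f\in P_k:\ [f]\le[q]\text{ for all regular seminorms}\}.$$
Let $\mathbb B$ be the unit ball and $v_q=\operatorname{vol}\mathcal C_q/\operatorname{vol}\mathbb B$. By (i), $\theta\mathbb B\subset\mathcal C_q\subset\mathbb B$ with $\theta=T^{-Ck}$.

Let $\mathcal N_k$ be a maximal family for which the sets $U_q=q+\mathcal C_q/(4T)$ are disjoint. For every unit vector $p$, the set $U_p$ meets some $U_q$ with $q\in\mathcal N_k$. Then $[p-q]\le([p]+[q])/(4T)$, and so $[p-q]\le[q]/T$.

To count the family we use a pigeonhole argument in the style of Siegel's lemma. Let $\mathcal L'\subset\mathcal L_r$ be spanned by the monomials with $|l|\le|i|$. These preserve $P_k$, and $g=\dim\mathcal L'\ge d_r^2/2$. Take the least $r$ with $g\ge2d$. Then $r\le C\sqrt k$ and $g\le Cd$, and $r\le k$ if $k_0$ is large. Put $d'=d_{k-r}$.

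Draw $L\in\mathcal L'$ and $p\in P_k$ independently and uniformly from the balls of radius 2, and let $\mathsf P=\Pr[\|Lp\|\le\theta]$. Lemma 1 and radial integration over $L$ give
$$\mathsf P\le k^{Crd}\,\theta^{2d'}\frac{g}{g-d'}\le 2k^{Crd}\theta^{2d'}.\tag{7}$$

For a lower bound, fix $p\in U_q$. Since $[p]\le2[q]$, the map $L\mapsto Lp$ sends the unit ball of $\mathcal L'$ into $\rho\,\mathcal C_q$, where $\rho=2\sqrt g\,T^{2r}$. Because $\theta\mathbb B\subset\mathcal C_q$, a volume comparison shows that $\rho\,\mathcal C_q$ is covered by at most $M=(8\rho/\theta)^{2d}v_q$ balls of radius $\theta/2$.

A fraction at least $1/M$ of the unit ball of $\mathcal L'$ is thus mapped into one of these balls. Subtract from this subset one of its own elements. The resulting operators satisfy $\|L\|\le2$ and $\|Lp\|\le\theta$. Given $p$, the event therefore has probability at least $4^{-g}/M$.

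The disjoint sets $U_q\subset2\mathbb B$ have probabilities $(8T)^{-2d}v_q$. The factors $v_q$ cancel, leaving
$$\mathsf P\ge|\mathcal N_k|\,T^{-Crd}\theta^{2d}.$$
With (7) this yields $|\mathcal N_k|\le T^{Crd}\theta^{-2(d-d')}$. The claim follows from $k(d-d')\le Crd$ and $rd\le Ck^{n+1/2}$. ∎

## 4 Bounds on $\eta$ for arbitrary sets of measurements

### 4.1 Truncated effects

In Sections 4.1 and 4.2 we assume $\ell\ge C_*\lambda$ and set
$$u=\eta^{-1/4},\quad K=\lfloor c_*(\ell/\lambda)^\beta\rfloor,\quad \delta=u^{-K},\quad D=\lceil2nK\ell\rceil,\quad \kappa=\frac{s}{8n},\quad \xi=\kappa^4.$$
The small constant $c_*\le1$ is fixed in (14) below. Afterwards $C_*$ is taken so large that $K\ge1$ and that $u$ exceeds each of the finitely many fixed powers of $\ell/\epsilon$ met in the proofs. Note that $K\le\ell^2$.

Let $\tilde A_m$ be the sum in (5) with each term multiplied by $w_l=\min\{1,\xi^{2(|l|-D)}\}$. Define
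$$B_m=\Pi_{2D}\tilde A_m\Pi_{2D}.$$
For the constant function $m=1$, the operator $B_1\le\mathbb 1$ is diagonal and invertible on $P_{2D}$.

By (6), the sum $\bar B=\sum_bB_{m_b}$ does not depend on the POVM. If $|y|\le D$, only terms with $w_l=1$ contribute to $\langle y|\bar B|y\rangle$, so
$$\langle y|\bar B|y\rangle=\langle y|\Phi^*(\mathbb 1)|y\rangle=1.\tag{8}$$

To each outcome with $m_b\neq 0$ we assign the weight
$$c_b=\max_x|m_{b,x}|^2u^{2|x|}.$$
The maximum exists by (6). The *order* $j_b$ is the least $|x|$ at which it is attained. Again by (6),
$$\sum_{b:\,j_b=j}c_b\le\nu_j:=(n/u^2)^j.\tag{9}$$

Truncation can make an operator larger in some directions, so a small trace error would not suffice for an exact simulation. The next lemma, proved in Appendix B, gives the operator inequality that we need.

**Lemma 3.** *If $j_b\le K$, then $B_{m_b}\le(1+\delta)^2A_{m_b}$.*

We now connect the truncated effects to Section 3. For $\psi\in P_{2D}$, consider the seminorm $[f]_\psi=\langle\psi|B_f|\psi\rangle^{1/2}$. If a polynomial $f$ has degree $v$ in $z_a$, then
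$$[\partial_af]_\psi\le\sqrt{v/s}\;[f]_\psi,\qquad [z_af]_\psi\le\big(2\sqrt D/\xi+\sqrt{v+1}\big)[f]_\psi.\tag{10}$$
The first inequality follows by shifting $i$ in (5). For the second, write
$$z^l\partial^i(z_af)=z^{l+e_a}\partial^if+i_a\,z^l\partial^{i-e_a}f$$
and apply the triangle inequality. The first term contributes only if $|l|<2D$, and shifting $l$ then changes its weight by a factor at most $4D/\xi^2$. For the second term the factor is $si_a\le v+1$.

Put $h=d_{2D}$. By (10) we can fix $T=(\ell/\epsilon)^C\ge\max\{21h,k_0K\}$, with $C$ independent of $c_*$ and $C_*$, with two properties. Every $[\,\cdot\,]_\psi$ is regular on $P_k$ for $k\le k_0K$, and every power series $f$ satisfies
$$[f]_\psi\le\sum_x|f_x|\,T^{|x|}\,[1]_\psi.\tag{11}$$

### 4.2 A parent POVM for all measurements

Write $X=(1\pm\tau)R$ for $(1-\tau)R\le X\le(1+\tau)R$. Our building block is a filtered version of the Haar-random parent used by Werner and Barrett [9]. For $R>0$ on $P_{2D}$, let
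$$\Gamma_R(d\varphi)=h\,R^{1/2}|\varphi\rangle\langle\varphi|R^{1/2}\,d\varphi,$$
where $d\varphi$ is the uniform probability measure on unit vectors. Its total mass is $R$.

The Haar second-moment formula shows that every Hermitian $X$ equals $\int f_X\,d\Gamma_R$, where
$$f_X(\varphi)=(h+1)\langle\varphi|Y|\varphi\rangle-\operatorname{Tr}Y,\qquad Y=R^{-1/2}XR^{-1/2}.$$
The function $f_X$ is linear in $X$, and $f_R=1$. Since $7/T\le1/(2h+1)$, for every number $x\ge0$ we have
$$X=(1\pm7/T)\,xR\quad\Longrightarrow\quad0\le f_X\le2x.\tag{12}$$

**Lemma 4.** *There is a positive operator measure $\Gamma$ of total mass $\bar B-\delta B_1$ such that every discrete POVM $\{M_b\}$ admits response probabilities with*
$$\int p(b|\omega)\,\Gamma(d\omega)\le(1+\delta)^2\,\Phi^*(M_b).$$

*Proof.* We first approximate the effects, and then build $\Gamma$.

*Order zero and high orders.* By (11), $[m_b-m_{b,0}]_\psi\le(2nT/u)\sqrt{c_b}\,[1]_\psi$. Hence $B_{m_b}\le4c_bB_1$ for all $b$, and (9) gives
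$$Q:=\sum_{j_b>K}B_{m_b}\le\delta B_1.$$
By (6) and (9), the weights of the outcomes of order zero sum to a number in $[1-1/u,1]$. Normalize them to a probability distribution $\pi_b$. For these outcomes,
$$B_{m_b}=(1\pm CT/u)\,\pi_bB_1.$$

*Orders $1\le j\le K$.* Put $k=k_0j\ge2j$ and $p_b=\Pi_km_b$. Then $u^{-2j}c_b\le\|p_b\|^2\le2c_b$. Equation (11) and Lemma 2(i) give
$$[m_b-p_b]_\psi\le\sqrt{c_b}\,(nT/u)^k[1]_\psi\le u^j(nT/u)^kT^{Ck}[p_b]_\psi\le[p_b]_\psi/T.$$
Assign to $b$ the point $q\in\mathcal N_k$ that Lemma 2(ii) provides for $p_b/\|p_b\|$. Then $[m_b-\|p_b\|q]_\psi\le3\|p_b\|[q]_\psi/T$ for every $\psi$, so
$$B_{m_b}=(1\pm7/T)\,\|p_b\|^2B_q.\tag{13}$$
Lemma 2(i) also shows that $T^{-Ck}B_1\le B_q\le T^{Ck}B_1$.

*The reserved branches.* For each $1\le j\le K$ and each $q\in\mathcal N_{k_0j}$, include in $\Gamma$ the branch $4\nu_j\Gamma_{B_q}$. The total mass $S$ of these branches obeys
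$$S\le\sum_{j=1}^KT^{Cj^{n+1/2}}u^{-2j}B_1\le\frac2uB_1.\tag{14}$$
The last step holds for small $c_*$. Indeed $\ln T=C\lambda$ and $K^{n-1/2}\le c_*^{n-1/2}\ell/\lambda$, so $T^{Cj^{n+1/2}}\le u^j$.

On the branch $(j,q)$, output an outcome $b$ assigned to it with probability $f_{B_{m_b}}(\varphi)/(4\nu_j)$. By (9), (12) and (13), these probabilities are nonnegative and sum to at most one. They reproduce $B_{m_b}$ exactly.

With the remaining probability, output an outcome of order zero drawn from $\pi$. Over all reserved branches, such an outcome receives the operator $\pi_bU$, where
$$0\le U=S-\sum_{1\le j_b\le K}B_{m_b}\le S.$$

*The main branch.* For the outcomes of order zero, define
$$X_b=B_{m_b}-\pi_b(U+\delta B_1-Q).$$
Their sum is $R_0=\bar B-S-\delta B_1$, which does not depend on the POVM. Moreover $X_b=(1\pm CT/u)\pi_bB_1$. Thus $R_0>0$ and $X_b=(1\pm7/T)\pi_bR_0$.

Add the branch $\Gamma_{R_0}$, with responses $f_{X_b}$. They are nonnegative by (12) and sum to $f_{R_0}=1$.

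The total mass of $\Gamma$ is $S+R_0=\bar B-\delta B_1$. An outcome of order zero receives $X_b+\pi_bU\le B_{m_b}$. An outcome of order $1,\dots,K$ receives $B_{m_b}$, and the others receive nothing. Lemma 3 completes the proof. ∎

The measure $\Gamma$ acts only on a finite-dimensional subspace. We extend it to all input states by recentring the input with a heterodyne measurement, as in continuous-variable teleportation [10]. The result is a bound on the incompatibility weight [11] of the set of all effective measurements.

**Lemma 5.** *Let $\ell\ge C\lambda$ and $\Delta=\exp[-c\,\ell(\ell/\lambda)^\beta]$, for suitable $C$ and $c$. There is a POVM $E$, depending only on the channel, such that for every POVM $\{M_b\}$,*
$$\Phi_{\eta,\epsilon}^*(M_b)=(1-\Delta)\int p(b|\omega)\,E(d\omega)+\Delta\,M_b',\tag{15}$$
*with some response probabilities $p(b|\omega)$ and some POVM $\{M_b'\}$.*

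*Proof.* Replacing $(\eta,\epsilon)$ by $(\eta/2,2\epsilon)$ affects only the constants. By (3), it therefore suffices to treat $\Psi=\Phi\circ\Phi_{1/2,0}$, with $\Phi$ as in Lemma 4.

Let $\hat D_\alpha$ be the displacement operator and put $V_\alpha=(2\pi)^{-n/2}\,2^{-\hat n/2}\hat D_\alpha^\dagger$. Heterodyning the reflected port of a balanced beam splitter gives the Kraus operators $\hat D_{\alpha/\sqrt2}V_\alpha$ of $\Phi_{1/2,0}$, as one checks on coherent states. Since $\Phi$ is displacement covariant,
$$\Psi^*(M_b)=\int V_\alpha^\dagger\,\Phi^*(M_b^\alpha)\,V_\alpha\,d^{2n}\alpha,$$
where $\{M_b^\alpha\}$ is a displaced copy of $\{M_b\}$.

For every trace-class $X$ we have $\int V_\alpha^\dagger XV_\alpha\,d^{2n}\alpha=2^{-n}\operatorname{Tr}[2^{-\hat n}X]\,\mathbb 1$. Hence the measure $V_\alpha^\dagger\Gamma(d\omega)V_\alpha\,d^{2n}\alpha$ equals $\tau E$ for a POVM $E$ and a number $\tau$. By (8) and the tail bound for geometric distributions,
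$$\tau=2^{-n}\operatorname{Tr}\big[2^{-\hat n}(\bar B-\delta B_1)\big]\ge1-n2^{-D/n}-\delta\ge1-2\delta.$$

Given $\alpha$, use the responses of Lemma 4 for $\{M^\alpha_b\}$. They are Borel in $\alpha$ if we always take the first admissible point of each $\mathcal N_k$. The resulting post-processing $\{J_b\}$ of $E$ satisfies
$$\Psi^*(M_b)\ge\frac{1-2\delta}{(1+\delta)^2}J_b\ge(1-4\delta)J_b.$$
Since $4\delta\le\eta^{K/8}\le\Delta$ for small $c$, the operators $M_b'=[\Psi^*(M_b)-(1-\Delta)J_b]/\Delta$ form a POVM. ∎

### 4.3 From one parent to $N$ settings

We now combine the beam-splitter strategy of [1] with the idea of guessing the setting [12]. The guess is needed only for the rare term in (15).

**Upper bound 1.** *A thermal-noise CMU with $N$ arbitrary measurements on $n$ modes is JM if*
$$\ln N\le c\,\ell\,(1+\ell/\lambda)^{\beta}.\tag{16}$$

*Proof.* If $\ell<C\lambda$ and $c$ is small, (16) implies $N\le1/\eta$, and (1) applies.

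Otherwise, apply Lemma 5 to $\Phi_{2\eta,\epsilon/2}$ and to each of the $N$ POVMs. For small $c$, (16) gives $N\Delta\le1$. Split the input on a balanced beam splitter and measure $E$ on the first output. Independently, draw a label $y'$ that equals each setting with probability $\Delta$ and is empty otherwise. If $y'$ is a setting, measure $\{M'_{b|y'}\}$ on the second output.

All of this is done without knowing $y$. Given $y$, report the second result if $y=y'$, and otherwise post-process the result of $E$. By (15) and (3), the implemented effect is
$$\Phi_{1/2,0}^*\big(\Phi_{2\eta,\epsilon/2}^*(M_{b|y})\big)=\Phi_{\eta,\epsilon}^*(M_{b|y}).\qquad∎$$

The simulation is exact, and it places no restriction on the input energy or on the number of outcomes.

For one mode and $N\ge3$, the bound shows that the CMU is JM whenever
$$\eta\le\exp\Big[-C(\ln N)^{1/3}\Big(\ln\frac{\ln N}{\epsilon}\Big)^{2/3}\Big].\tag{17}$$
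Indeed, either $\ell\ge\ln N$ and (1) applies, or $\lambda\le\ln(\epsilon^{-1}\ln N)$ and (17) implies (16).

## 5 Optimality of the bound for weak noise

**Lower bound 1.** *There are constants $C_1$ and $C$ such that, if $\epsilon\le\ell^{-C_1}$, some thermal-noise CMU with $N$ binary measurements is not JM, where*
$$\ln N\le C\,\ell\,(1+\ell/\lambda)^\beta.$$

*Proof.* We construct clicks that are almost mutually exclusive, in the spirit of loss-tolerant steering inequalities [13].

*Parameters.* Since $N_*$ is nondecreasing in $\epsilon$, we may replace $\epsilon$ by $\max\{\epsilon,\eta^{C_1}\}$. This preserves the hypothesis and changes the claimed bound by at most a constant factor. Then $\lambda'=\ln(1/\epsilon)$ satisfies $\lambda/2\le\lambda'\le C_1\ell$. Put
$$r=\big\lceil C_3(1+\ell/\lambda')^{1/(2n-1)}\big\rceil,\quad k=C_2r^2,\quad t=s^{1/4},\quad \theta=t^{r/4},\quad \sigma=G^{-n}(\gamma t^2)^k,$$
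and $N=\lfloor16/\sigma\rfloor+1$. Write $d=d_k$, $d'=d_{k-r}$ and $g=\dim\mathcal L_r=d_r^2$.

First choose the integer $C_2\ge2$ so that $d'\ge\max\{8g,d/2\}$ for all $r\ge1$. We have
$$\ln N\le Ck(\ell+\lambda'),\qquad \ln\theta^{-d/4}\ge \frac{dr\lambda'}{64}\ge \frac{k\,r^{2n-1}\lambda'}{64\,n!}.$$
Next choose $C_3$ so that $N\le\theta^{-d/4}$. Finally, since $k\le\ell^C$, we can choose $C_1$ so that $t$ is below any required fixed power of $1/k$. The first inequality above then shows that $N$ has the claimed size.

*Choice of polynomials.* By (4), there is $H$ with $1\le H\le k^{Cr}$ such that $\|Lp\|\le H\|L\|\|p\|$ for $L\in\mathcal L_r$ and $p\in P_k$. Draw $p_1,\dots,p_N$ independently and uniformly from $\{p\in P_k:\ 1/2\le\|p\|\le1\}$. Call a pair $y\ne y'$ *bad* if
$$\|Lp_y-L'p_{y'}\|\le\theta$$
for some $L,L'\in\mathcal L_r$ with $\|L\|^2+\|L'\|^2=1$.

This sphere of operator pairs has a net of mesh $\theta/(2H)$ with at most $(5H/\theta)^{4g}$ points. For a bad pair, some net point satisfies the inequality with $2\theta$ in place of $\theta$. One of its two operators has norm at least $1/2$. By Lemma 1, a given pair is therefore bad with probability at most
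$$2\,(5H/\theta)^{4g}\,k^{Crd}(4\theta)^{2d'}\le\big(k^{Cr}\theta^{3/4}\big)^d\le\theta^{d/2}.$$
Since $N^2\le\theta^{-d/2}$, we can fix a choice with no bad pair.

*The witness.* Let $Q_y$ be the projector onto $\{Lp_y:L\in\mathcal L_r\}$. No unit vector lies within $\theta/(4H)$ of two of these subspaces. Otherwise we would have $\|Lp_y-L'p_{y'}\|\le\theta/(2H)$ with $\|L\|\ge1/(2H)$, and the pair would be bad.

Hence, in each pure state, at most one of the operators
$$Z_y=\mathbb 1-(4H/\theta)^2(\mathbb 1-Q_y)$$
has a positive expectation. It follows that $\sum_{y\in I}Z_y\le\mathbb 1$ for every set $I$ of settings.

*The measurements.* Let the click effect of setting $y$ be $|\phi_y\rangle\langle\phi_y|$, where $\phi_y=(\gamma t^2)^{(k-\hat n)/2}p_y$ has norm at most one. Put $F=t^{\hat n}$. Using $Fz^l\partial^i=t^{|l|-|i|}z^l\partial^iF$ and $s=t^4$ in (5), we obtain
$$S_y:=F\,\Phi^*(|\phi_y\rangle\langle\phi_y|)\,F=\sigma\sum_{i,l}\frac{t^{2|i|+2|l|}\mu^{|l|}}{i!\,l!}\,|z^l\partial^ip_y\rangle\langle z^l\partial^ip_y|.$$
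Thus $\operatorname{Tr}S_y\ge\sigma/4$. The terms with $|i|+|l|\le r$ are supported on $Q_y$, so (4) gives
$$\operatorname{Tr}[(\mathbb 1-Q_y)S_y]\le\sigma\sum_{v>r}\big(2n(k+1)t^2\big)^v\le\sigma t^r.$$
Consequently,
$$\sum_y\operatorname{Tr}[Z_yS_y]\ge N\sigma\big(\tfrac14-16H^2t^{r/2}\big)\ge N\sigma/8>2.$$

Suppose the CMU were JM. It would have a parent $\{E_I\}$ labelled by the set $I$ of settings that click, and then
$$\sum_y\operatorname{Tr}[Z_yS_y]=\sum_I\operatorname{Tr}\Big[\Big(\sum_{y\in I}Z_y\Big)FE_IF\Big]\le\operatorname{Tr}F^2=(1-t^2)^{-n}\le2.$$
This is a contradiction. ∎

Together with Upper bound 1, this gives
$$\ln N_*=\Theta\big(\ell\,(1+\ell/\lambda)^{2/(2n-1)}\big)\qquad\text{for }\epsilon\le\ell^{-C_1}.$$

## 6 Applications to QKD protocols

Consider a protocol in which Bob's untrusted device measures $n$ modes per round, with a setting chosen independently of Alice and Eve. A JM CMU yields no key [1], so no key can be extracted under (16). Two further consequences hold for any total number of settings.

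### 6.1 Partial joint-measurability

Let $\mathcal K$ be the set of key-generating settings. In the terminology of [1], the CMU is $\mathcal K$-JM if it can be implemented with an instrument whose classical output answers the settings in $\mathcal K$, while its quantum output serves the others. No key can then be distilled from $\mathcal K$. The sufficient condition found in [1] is (1) with $N=|\mathcal K|+1$.

**Upper bound 2.** *A thermal-noise CMU is $\mathcal K$-JM if $\ln(|\mathcal K|+1)\le c\,\ell(1+\ell/\lambda)^\beta$.*

*Proof.* For $\ell<C\lambda$ this follows from the condition of [1]. Otherwise, split the input into three equal parts. Use two of them as in Upper bound 1, with $\Phi_{3\eta,\epsilon/3}$ in place of $\Phi_{2\eta,\epsilon/2}$, to answer the settings in $\mathcal K$. Send the third through $\Phi_{3\eta,\epsilon/3}$ to the honest device, which answers the other settings correctly by (3). ∎

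### 6.2 Convex combination attacks

Convex combination attacks [14] are applied in [1] only to no-click losses. It is shown there that a thermal-noise channel which is not $N$-extendable has no $N$-extendable Gaussian component. Lemma 5 avoids this obstacle, because it decomposes the effective measurements and not the channel.

**Upper bound 3.** *Let $\ell\ge C\lambda$. Let $\bar\rho$ be the average state entering the channel and $|B|$ the number of Bob's outcomes. For any number of settings and any two-way classical post-processing, the asymptotic key rate per round satisfies*
$$r_\infty\le\exp\big[-c\,\ell(\ell/\lambda)^\beta\big]\,\min\{S(\bar\rho),\log_2|B|\},$$
*where $S$ is the von Neumann entropy.*

*Proof.* With probability $1-\Delta$, Eve measures $E$ and forwards the result to Bob's device. Otherwise she forwards the input without loss, and the device measures $\{M'_{b|y}\}$. By (15) the statistics are unchanged. She records the branch and her result in a register $\mathcal E$.

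In the first branch, Alice's data $A$ and Bob's data $BY$ are independent given $\mathcal E$. In the second branch, their mutual information is at most $\log_2|B|$, and at most $S(\bar\rho)$ by Holevo's bound. The claim follows from $r_\infty\le I(A:BY|\mathcal E)$ [15]. ∎

At fixed noise and bounded mean input energy, this rate decays faster than every power of $\eta$. For one mode in a fibre of large length $L$, it is at most $\exp(-c'L^3/\ln^2L)$ for some $c'>0$. By comparison, single-photon BB84 with trusted detectors has an error rate of order $\epsilon$, and so keeps a rate of order $\eta$ when $\epsilon$ is small.

## 7 Discussion

With any positive excess noise and at high loss, a thermal-noise channel breaks the incompatibility of superpolynomially more measurements than the number of copies to which it can be extended. For $\epsilon\le\ell^{-C_1}$, we have determined the logarithm of the required number of settings up to a constant factor.

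The results have three limitations.

- The constants were not optimized. The gain over (1) is an asymptotic statement about high loss, and we claim no numerical improvement at moderate distances.
- Our converse does not cover fixed $\epsilon$ with $\eta\to0$, so (2) may not be optimal in that limit.
- The constants depend on $n$, and $\beta\to0$ as $n$ grows. Receivers that measure an unbounded number of modes jointly are not constrained by our bounds beyond (1).

It would be useful to obtain practical constants for the first step of the construction, $K=1$.

## Appendix A: Proof of Lemma 1

Assume $\|L\|=1$, and write $d=d_k$ and $d'=d_{k-r}$. For a linear map $X$, let $\varpi(X)$ be the product of its $d'$ largest singular values. This is the norm of an exterior power of $X$, so it is submultiplicative. We will show that
$$\varpi(L|_{P_k})\ge k^{-Crd}.\tag{18}$$

This implies the lemma. In singular-vector coordinates, the event confines the first $d'$ coordinates of $p$ to discs whose radii have product $\theta^{d'}/\varpi(L|_{P_k})$. The other coordinates lie in unit discs. The unit ball has volume $\pi^d/d!$, so the probability is at most $d!\,\theta^{2d'}/\varpi(L|_{P_k})^2$. Finally $d!\le k^{Cd}$.

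To prove (18), let $R=Ck^2$. Choose $(\zeta,\chi)$ in the polydisc of radius $R$ in $\mathbb C^{2n}$ that maximizes the modulus of the symbol $\sum L_{li}\zeta^l\chi^i$. The maximum $\Lambda$ is at least 1 by Parseval's identity.

The symbol has degree at most $2r$. Its modulus on the polydisc of radius $(1+1/(2r))R$ is therefore at most $e\Lambda$. By Cauchy's estimates, the coefficient of $z^l\partial^i$ in
$$\tilde L=\sum L_{li}(z+\zeta)^l(\partial+\chi)^i$$
has modulus at most $e\Lambda(2r/R)^{|l|+|i|}$. The constant term has modulus $\Lambda$.

By (4), each monomial here has norm at most $(2k)^{|l|+|i|}$ on $P_k$. If the constant in $R$ is large, the nonconstant terms have total norm at most $\Lambda/2$. Hence $\varpi(\Pi_{k-r}\tilde L|_{P_k})\ge2^{-d'}$.

Define $\Theta_j:P_j\to P_j$ by $\Theta_jp=\Pi_j\big[e^{-\chi\cdot z}p(z+\zeta)\big]$. Since $\tilde L$ lowers degrees by at most $r$,
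$$\Pi_{k-r}\tilde L|_{P_k}=\Pi_{k-r}\,\Theta_{k+r}\,L\,\Theta_k^{-1}.$$
Each $\Theta_j$ is a product of two exponentials of nilpotent maps, so $\det\Theta_j=1$. Expanding these exponentials shows that $\Theta_j^{\pm1}$ has operator norm at most $k^{Ck}$ for $j\le2k$.

The product of all singular values of $\Theta_j^{\pm1}$ is one, and each is at least $k^{-Ck}$. Therefore $\varpi(\Theta_j^{\pm1})\le k^{Ck(d_j-d')}$ for $k\le j\le2k$. Since $k(d_{k+r}-d_{k-r})\le Crd$, submultiplicativity gives (18). ∎

## Appendix B: Proof of Lemma 3

Write $m=m_b$ and $j=j_b$. After rescaling, $m_i=1$ for some $i$ with $|i|=j$, and $|m_x|\le u^{j-|x|}$ for all $x$. Both operators are bounded, so it suffices to test the inequality on polynomials $\psi$. Put $\varrho=\langle\psi|A_m|\psi\rangle^{1/2}$.

*Step 1: $\varrho$ controls every coefficient of $\psi$.* Choose $y$ maximizing $\kappa^{|y|}|\psi_y|$, put $J=|y|+j$, and consider
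$$f=\frac{z^y}{\sqrt{y!\,i!}}\sum_{|q|\le J}\frac{(-z)^q}{q!}\,\partial^{i+q}m=\sum_x\chi_x\,m_{i+x}\binom{i+x}{x}^{1/2}\binom{y+x}{x}^{1/2}|y+x\rangle.$$
By Vandermonde's identity, $\chi_x=\sum_{v\le J}(-1)^v\binom{|x|}{v}$. Thus $\chi_0=1$, $\chi_x=0$ for $1\le|x|\le J$, and $|\chi_x|\le2^{|x|}$ for all $x$.

For $|x|>J$, the product of the two binomial coefficients is at most $8^{|x|}$. We also have $|m_{i+x}|\le u^{-|x|}$ and $|\psi_{y+x}|\le\kappa^{-|x|}|\psi_y|$. Hence
$$|\langle\psi|f\rangle|\ge|\psi_y|\Big(1-\sum_{v\ge1}\Big(\frac{6n}{u\kappa}\Big)^v\Big)\ge\frac{|\psi_y|}{2}.$$

On the other hand, the Cauchy–Schwarz inequality and (5) give
$$|\langle\psi|f\rangle|^2\le\varrho^2\sum_{|q|\le J}\binom{y+q}{q}\binom{i+q}{q}s^{-j-|q|}\mu^{-|y|-|q|}\le\varrho^2\Big(\frac{32(n+1)}{s^2}\Big)^J\le\varrho^2\kappa^{-2J}.$$
By the choice of $y$, we conclude that
$$|\psi_x|\le2\varrho\,\kappa^{-j-|x|}\qquad\text{for all }x.\tag{19}$$

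*Step 2: $\tilde A_m$ has a small tail.* For any $y$, with $i$ now a summation index,
$$\langle y|\tilde A_m|y\rangle=\sum_{l+x=y}\sum_iw_l\,s^{|i|}\mu^{|l|}\binom yl\binom{x+i}{i}|m_{x+i}|^2.$$
Use $w_l\le\xi^{2(|l|-D)}$, $\binom{x+i}{i}\le2^{|x|+|i|}$ and $2/u^2\le\xi^2$. This gives
$$\langle y|\tilde A_m|y\rangle^{1/2}\le2u^j\xi^{-D}(2\xi)^{|y|}.\tag{20}$$

*Step 3.* Write $\Pi_{2D}\psi=\psi-\sum_{|y|>2D}\psi_y|y\rangle$, and apply the triangle inequality in the seminorm defined by $\tilde A_m\le A_m$. With (19) and (20),
$$\langle\psi|B_m|\psi\rangle^{1/2}\le\varrho+4\varrho\,(u/\kappa)^j\,\xi^{-D}\sum_{v>2D}(2n\xi/\kappa)^v.$$
Since $2n\xi/\kappa\le\sqrt\xi/4$ and $1/\kappa\le u$, the last term is at most $2\varrho\,u^{2K}16^{-D}$. As $16^{-D}\le u^{-8K}$, this is at most $\delta\varrho$. ∎

## Appendix C: Continuous outcomes

Lemma 5, and with it Upper bounds 1–3, holds for every standard Borel outcome space. Embed that space in $\{0,1\}^{\mathbb N}$, and apply the lemma to the coarse-graining that keeps the first $v$ bits. The parent $E$ does not depend on $v$.

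Along a diagonal subsequence, the responses $p_v(X|\cdot)$ converge weak-* in $L^\infty(E)$ for each of the countably many clopen sets $X$. For almost every $\omega$ the limit is a finitely additive probability on these sets. By compactness it extends to a Borel probability measure $p(\cdot|\omega)$.

The inequality $\Phi^*(M(X))\ge(1-\Delta)\int p(X|\omega)E(d\omega)$ passes to the limit. It extends to all Borel sets by the monotone class theorem, which gives (15).
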